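\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Tv}{T^{\mathrm{vir}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\boldsymbol{\xi}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Virtual Chern character]
{Integral divisor classes and the virtual Chern character for genus 0 maps}
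\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of de Jong and Starr for the virtual canonical bundle of a
space of genus $0$ maps is proved in the integral Picard group, with
the best possible denominator, and is extended to every curve class.
It is then extended to every codimension. Each Chern character of the
virtual tangent complex is an explicit sum, over chains of nodes, of
classes coming from the target. The identity holds integrally after
multiplication by an explicit integer. It extends to positive genus,
where for genus at least $2$ further classes are unavoidable.
\end{abstract}

\maketitle

\section{Statement of results}

\noindent
Let $X$ be a smooth projective variety over a field, and let
$\pi:C\to\Mb_{g,r}(X,\beta)$ and $f:C\to X$ be the universal stable
map. The obstruction theory $E^\bullet$ of Behrend and Fantechi,
\cite{BF}, has a dual $\Tv$, the \emph{virtual tangent complex}, and a
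determinant $K$, the \emph{virtual canonical bundle}. For $g=0$, de
Jong and Starr wrote $K$ in terms of $\pi_*f^*c_2(X)$,
$\pi_*f^*c_1(X)^2$, boundary divisors and, when $r=1$, the cotangent
class $\psi_1$, \cite[Prop. 7.2]{dJS}. Their formula is valid modulo
torsion, it requires $d=\langle c_1(X),\beta\rangle$ to be nonzero,
and it gives only the first Chern class of $\Tv$. This paper removes
the three restrictions.

\medskip\noindent
Theorem~\ref{thm-K} classifies the integral formulas of this kind for
$K$. It applies over any base and assumes nothing about cycle class
groups. One instance is the identity in the Picard group,
$$
2dK=2d\,\pi_*f^*c_2-(d+1)\pi_*f^*c_1^2+2d\sum_i\psi_i
+{\sum}'(d'd''-4d)\Delta_{d',d''}.
$$
For odd $d$ all coefficients can be halved, and no smaller multiple of
$K$ works in general. For $d=0$ there is in general no formula in
these classes, but there is one as soon as a line bundle of nonzero
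degree is added. For $r\geq1$ there is a formula with no denominator
at all, Corollary~\ref{cor-K}.

\medskip\noindent
The main result, Theorem~\ref{thm-ch}, is a closed formula for the
whole of $\ch(\Tv)$, for every $X$, $\beta$ and $r$. Fix an ample class
$H$, of degree $e$ on $\beta$. Every term of the formula is
\emph{primary}: it is built on a boundary stratum from $H$ and the
Chern classes of $X$, with no relative dualizing sheaf and no cotangent
classes. Only strata whose dual graph is a chain occur. The
codimension $\ell$ part holds in the integral Chow ring, in every
characteristic, after multiplication by an explicit integer $N_\ell$
depending only on $\ell$, $e$ and $r$. For $r=0$ and $\ell\geq3$, every
prime factor of $N_\ell$ larger than $\ell+2$ is necessary,
Proposition~\ref{prop-primes}. The smaller primes and the exponents in
$N_\ell$ are not claimed to be optimal.

\medskip\noindent
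Section~\ref{sec-genus} extends the formula to every genus. In genus
$1$ the only new ingredient is the Hodge class. In genus $g\geq2$ the
formula involves cotangent classes pulled back from stacks of stable
pointed curves, and these cannot be removed, even for $K$ and $X=\PP^n$.

\medskip\noindent
The canonical class for $X=\PP^n$ and the first divisor class relations
are due to Pandharipande, \cite{Pand97}, \cite{QDiv}. The idea of
proving such relations on the universal Picard stack is from
\cite{dJS}. The relations in Lemma~\ref{lem-rel} are known modulo
torsion, \cite{QDiv}, \cite{LP}, \cite{dJS}. It is also known that such
relations eliminate cotangent classes recursively, \cite{LP},
\cite{Op}, \cite{MM}; Proposition~\ref{prop-chain} solves the recursion
in closed form. The Riemann--Roch computation in Lemma~\ref{lem-RR}
follows Mumford, \cite{Mu}, cf. \cite{FP}, and its integrality comes
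from a theorem of Pappas, \cite{Pap}. Higher Chern characters were
computed by Bini for $\Mb_{g,r}$, \cite{Bi}, and by Araujo and Castravet
for minimal families of rational curves through a point, where there
is no boundary, \cite{AC}.

\section{Families of prestable curves}

\begin{notat}
A \emph{family} is a proper flat 1-morphism $\pi:C\to M$ of Artin
stacks, representable by algebraic spaces, whose geometric fibers are
connected nodal curves, together with disjoint sections
$s_1,\dots,s_r$ in the smooth locus, the \emph{markings}. The genus is
$0$ unless stated otherwise. Put $\Sigma=\sum s_i(M)$,
$\psi_i=s_i^*\omega_\pi$ and
$T_\pi=R\mathit{Hom}(\Omega_\pi,\OO_C)$. Picard groups are written
additively, and line bundles are identified with their first Chern
classes.

Let $f:C\to X$ be a map to an algebraic space that is smooth over the
base scheme, and put $F=f^*T_X$. All that is used about $\Tv$ is its
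class, cf. \cite[\S7]{dJS},
\begin{equation}\label{eq-T}
[\Tv]=R\pi_*\big([F]-[T_\pi(-\Sigma)]\big),\qquad K=-\det\Tv.
\end{equation}
\end{notat}

\begin{defn}
A family of any genus is \emph{stable} for a line bundle $H$ on $C$ if
$H$ has nonnegative degree on every component of every fiber and
$\omega_\pi(\Sigma)\otimes H^{\otimes3}$ is relatively ample. A family
over a smooth variety $S$ is \emph{transverse} if, at every geometric
point of $S$, the smoothing parameters of the nodes are part of a
system of \'etale local coordinates.
\end{defn}

\noindent
A family of stable maps is stable for the pullback of any ample line
bundle. The total space of a transverse family is smooth. The scheme
of $m$-tuples of distinct nodes in a fiber is \'etale locally defined by
$m$ smoothing parameters. So it is smooth, and it is finite and
unramified of codimension $m$ over $S$. Cutting the curve at these
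nodes, and marking the new points, gives families over it that are
again transverse. They are stable if the original family is.

\medskip\noindent
For a stack $M$ of finite type over a field $k$, $A^*(M)$ denotes the
operational Chow ring with integer coefficients. Classes supported on
boundary strata are defined by pullback from the universal stack in
the next lemma, i.e., by refined Gysin maps.

\begin{lem}\label{lem-univ}
Let $\mathfrak U$ be a quasi-compact open substack of the stack over
$\ZZ$ parametrizing an $r$-pointed curve of genus $g$, a line bundle $H$
for which it is stable, and a vector bundle $F$. For each $\ell$ there
is a smooth quasi-projective $\ZZ$-scheme $S$ and a smooth 1-morphism
$S\to\mathfrak U$ such that $A^\ell(\mathfrak U_k)=A^\ell(S_k)$ for
every field $k$. The family over $S_k$ is projective and transverse.
Also $A^1(\mathfrak U_k)=\Pic(\mathfrak U_k)$.
\end{lem}

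\begin{proof}
Vector bundles on curves are unobstructed, so $\mathfrak U$ is smooth
over the stack of prestable curves. This gives smoothness over $\ZZ$
and transversality. Let $J$ be a power of
$\omega_\pi(\Sigma)\otimes H^{\otimes 3}$ that is very ample on fibers,
and such that $J$, $H\otimes J$ and $F\otimes J$ are globally generated
on fibers with no higher cohomology. Framing the three direct images
gives, on each connected component, $\mathfrak U=[Y/G]$ with $G$ a
product of general linear groups. Here $Y$ is quasi-affine over a
locally closed subscheme of a relative Quot scheme over a Hilbert
scheme of pointed curves. So it has a $G$-linearized ample line bundle.
Take $S=(Y\times V)/G$, where $V$ is a product of spaces of sufficiently
large matrices of maximal rank. The remaining claims are the results of
Edidin and Graham that, for smooth $Y_k$, the operational Chow ring of
$[Y_k/G]$ is the equivariant Chow ring and $A^1$ is the Picard group,
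\cite[\S5.3]{EG}.
\end{proof}

\section{The line bundles $\langle P\rangle$}

\noindent
For a vector bundle $F$ and line bundles $L,L'$ on $C$, define,
following Deligne, \cite{De},
$$
\lambda(F)=\det R\pi_*F,\qquad I(F)=\lambda(\det F)-\lambda(F),\qquad
\langle L,L'\rangle=I(L\oplus L').
$$
These commute with arbitrary base change, and $\lambda(\OO_C)=0$. The
exact sequence $0\to L\to L(s_i)\to L(s_i)|_{s_i}\to0$ gives
\begin{equation}\label{eq-sec}
\langle L,\OO(s_i)\rangle=s_i^*L,\qquad
\langle\OO(s_i),\OO(s_i)\rangle=-\psi_i.
\end{equation}

\begin{lem}\label{lem-I}
Suppose $M$ is of finite type over a field $k$ and $C$ has a relatively
ample line bundle. Then $I(F)=\pi_*c_2(F)$ in $A^1(M)$. In particular
$\langle L,L'\rangle=\pi_*(c_1(L)c_1(L'))$.
\end{lem}

\begin{proof}
Forget the markings and take $H$ relatively ample. It suffices to treat
a connected stack $\mathfrak U_k$ as in Lemma~\ref{lem-univ} with
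$g=r=0$. By Grothendieck--Riemann--Roch on $S_k$, the difference of the
two sides is torsion. So it is enough to see that $\Pic(\mathfrak U_k)$
is torsion-free.

The locus where the curve is smooth and $F$ is balanced is a dense
open substack $BG$. Here $G$ is an extension of $\mathrm{PGL}_2$ by
$\mathbb G_m\times\mathrm{Aut}(F)$, so it is smooth and connected and
has no torsion characters. A torsion line bundle is therefore trivial
on $BG$, and equals $\OO(D)$ with $D$ supported on the complement. A
multiple of $D$ is the divisor of a unit on $BG$. Such units are
constant, so $D=0$.
\end{proof}

\begin{notat}\label{notat-P}
Let $L_0,\dots,L_q$ be line bundles on $C$ of relative degrees
$\bd=(d_0,\dots,d_q)$. A node splits the degrees as $\bd=\bd'+\bd''$.
Each unordered splitting defines a boundary divisor on the stack
$\mathfrak P$ over $\ZZ$ of prestable genus $0$ curves with line bundles
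of degrees $\bd$, and so a class $\Delta_{\bd',\bd''}\in\Pic(M)$, cf.
\cite[\S3.1]{dJS}. For an integer-valued function $c$ with
$c(\bd')=c(\bd'')$, put
$$
\Delta(c)={\sum}'c(\bd')\Delta_{\bd',\bd''},\qquad \Delta=\Delta(1),
$$
the sum being over unordered splittings. It is locally finite on
$\mathfrak P$. Including the $\OO(s_i)$ among the line bundles allows
$c$ to depend on the position of the markings. For a transverse family,
$\Delta(c)$ is the pushforward of the scheme of nodes weighted by $c$.

The integer-valued polynomials $P$ in $\bx=(\xi_0,\dots,\xi_q)$ of
degree $\leq2$ with $P(0)=0$ form a free Abelian group. It has the
basis in the first column below. Define $\langle P\rangle\in\Pic(M)$
and a linear form $\wt_P$ by additivity.
$$
\begin{array}{c|c|c}
P&\langle P\rangle&\wt_P(\bx)\\ \hline
\binom{\xi_i+1}{2}&\lambda(L_i)&(d_i+1)\xi_i\\
\xi_i\xi_j,\ i\leq j&\langle L_i,L_j\rangle&d_i\xi_j+d_j\xi_i
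\end{array}
$$
\end{notat}

\noindent
Checking on the basis gives
$2P(\bd-\bx)-2P(\bx)=\wt_P(\bd-2\bx)$. So $\Delta(P)$ is defined when
$\wt_P=0$.

\begin{prop}\label{prop-P}
If $\wt_P=0$, then $\langle P\rangle=-\Delta(P)$ in $\Pic(M)$.
\end{prop}

\begin{proof}
It suffices to treat $M=\mathfrak P$, which is smooth over $\ZZ$. The
locus of smooth curves is $BG$, where $G$ is a central extension of
$\mathrm{PGL}_2$ by the torus scaling the $L_i$. Scaling $L$ acts on
$\lambda(L)$ with weight $\deg L+1$. Hence the torus acts on
$\langle P\rangle$ through the character $\wt_P$, which is trivial.
Since $\mathrm{PGL}_2$ has no characters and $\Pic(\ZZ)=0$, the bundle
$\langle P\rangle$ is trivial on $BG$.

Each $\Delta_{\bd',\bd''}$ is irreducible and reduced. Indeed the
one-nodal curves are dense in it, and they form a stack that is smooth
over $\ZZ$ with a single point in each geometric fiber. Thus
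$\langle P\rangle$ is a locally finite integral combination of these
divisors.

To find the coefficients, let $W$ be the blowing up of
$\PP^1\times\PP^1$ at a point, fibered over the second factor, with
exceptional curve $E$. Put $L_i=\OO(d_i,0)(-d_i'E)$. This family meets
the boundary once, transversally, in $\Delta_{\bd',\bd''}$. For any
integers $d,a$,
$$
\deg\lambda\big(\OO(d,0)(-aE)\big)
=\chi\big(W,\OO(d,0)(-aE)\big)-(d+1)=-\binom{a+1}{2}.
$$
It follows that $\deg\langle L_i,L_j\rangle=-d_i'd_j'$, and so
$\deg\langle P\rangle=-P(\bd')$.
\end{proof}

\section{Relations for cotangent classes}

\begin{notat}\label{notat-near}
Let $H$ be a line bundle on $C$ of relative degree $e$, and put
$\kappa=\langle H,H\rangle$. For a marking or node $z$, write $H_z$ for
the pullback of $H$ by $z$. Single out a marking $x$, and let $b$ be
the number of other markings. A separating node $y$ has a \emph{near
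side}, containing $x$, and a \emph{far side}. Denote by $e_y$ the
degree of $H$ on the far side and by $b_y$ the number of markings
there. Denote by $a(y)$ the degree of $H$ on the near side plus the
number of markings other than $x$ on that side.
\end{notat}

\begin{lem}\label{lem-rel}
The following hold in $\Pic(M)$.
\begin{enumerate}
\item[(i)] $e^2\psi_x=\kappa-2eH_x+\Delta(e_y^2)$.
\item[(ii)] $b(b-1)\psi_x=\Delta\big(b_y(b_y-1)\big)$.
\item[(iii)] Let $z\neq x$ be a marking and put $a=e+b-1$. Then
$a\psi_x=H_z-H_x+\Delta(c)$, where $c(y)=a-a(y)$ if $y$ separates $x$
from $z$, and $c(y)=0$ otherwise.
\item[(iv)] $(r-1)\sum_i\psi_i=\Delta\big(b_y(r-b_y)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be $H$ twisted by all markings other than $x$ and $z$. It has
degree $a$, and $D_x=H_x$, $D_z=H_z$. Index the variables by $H$, $D$
and the markings. The four relations come from the quadratic forms
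$$
(\xi_H-e\xi_x)^2,\quad
\sum_{\substack{i,j\neq x\\ i\neq j}}(\xi_i-\xi_x)(\xi_j-\xi_x),\quad
(\xi_D-a\xi_x)(\xi_z-\xi_x),\quad
\sum_{i<j}(\xi_i-\xi_j)^2,
$$
where $i,j$ run over markings. Each is a sum of products of linear
forms vanishing at $\bd$, so has weight $0$. Apply
Proposition~\ref{prop-P}, using \eqref{eq-sec} on the left and
evaluating on the far side, where $\xi_x=0$, on the right.
\end{proof}

\begin{lem}[cf. {\cite[Lem. 5.2]{dJS}}]\label{lem-Tpi}
In $\Pic(M)$, $\det R\pi_*T_\pi(-\Sigma)=\sum_i\psi_i-2\Delta$.
\end{lem}

\begin{proof}
The restriction of $T_\pi$ to $s_i$ is $-\psi_i$, so it suffices to
treat $r=0$. By the proof of Proposition~\ref{prop-P}, with no line
bundles, the determinant is a multiple of $\Delta$. On $W$ the complex
has rank $3$ and degree
$\chi(T_W)-\chi(\pi^*T_{\PP^1})-3=4-3-3=-2$.
\end{proof}

\section{The virtual canonical bundle}

\noindent
In this section the base scheme, $M$, $X$ and $f$ are arbitrary, and
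the family need not be stable. Put $L_0=L=\det F$, $d=d_0$, $I=I(F)$
and $\psi=\sum_i\psi_i$. Let $L_1,\dots,L_q$ be any further line
bundles on $C$. On a Kontsevich space, Lemma~\ref{lem-I} gives
$I=\pi_*f^*c_2(X)$ and $\langle L,L\rangle=\pi_*f^*c_1(X)^2$.

\begin{theorem}\label{thm-K}
Let $N$ be an integer and let $Q$ be an integral quadratic form in
$\bx$.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{eq-cond}
Q(\bd+\bx)-Q(\bd)-Q(\bx)=N(d+1)\xi_0.
\end{equation}
Then, in $\Pic(M)$,
$$
NK=NI-\langle Q\rangle+N\psi+
{\sum}'\Big(N\tbinom{d'+1}{2}-Q(\bd')-2N\Big)\Delta_{\bd',\bd''}.
$$
\item[(ii)] Conversely, fix a field, $r$, $\bd$ and an integer $N'$.
Suppose that $NK-N'I+\langle Q\rangle$ is a rational combination of
boundary divisors and the $\psi_i$ for every family of $r$-pointed
stable maps to a smooth projective variety, with line bundles $L_j$ of
degrees $\bd$ pulled back from the target. Then $N'=N$ and
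\eqref{eq-cond} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq-T} and Lemma~\ref{lem-Tpi},
$K=I-\lambda(L)+\psi-2\Delta$. Put $P=N\binom{\xi_0+1}{2}-Q$. Then
$$
NK=NI-\langle Q\rangle-\langle P\rangle+N\psi-2N\Delta,
$$
and \eqref{eq-cond} says that $\wt_P=0$. So (i) follows from
Proposition~\ref{prop-P}.

For (ii), let $C=\PP^1\times\PP^1$ over the second factor, with $r$
constant sections, and let $L_j=\OO(d_j,m_j)$. For an integer $c$, put
$$
V=(L_0\otimes\det\Omega_C)\oplus\OO(1,c)\oplus\OO(-1,-c).
$$
Let $X$ be the projective completion of the total space of $V$, and let
$f$ be the zero section. This is a family of stable maps, the $L_j$
extend to $X$, and $F=T_C\oplus V$ has determinant $L_0$. The boundary
divisors and the $\psi_i$ have degree $0$, while
$$
\deg I=c_2(F)=2(d+m_0-2-c),\qquad
\deg\langle P\rangle=\wt_P(m_0,\dots,m_q).
$$
The hypothesis gives $(N-N')\deg I=\deg\langle P\rangle$ for all $c$ and
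all $m_j$. Varying $c$ gives $N'=N$, and then $\wt_P=0$.
\end{proof}

\begin{cor}\label{cor-K}
The following hold in $\Pic(M)$.
\begin{enumerate}
\item[(i)] For every $d$,
$$
2dK=2dI-(d+1)\langle L,L\rangle+2d\psi+{\sum}'(d'd''-4d)\Delta_{d',d''}.
$$
If $d$ is odd, this remains true with every coefficient divided by $2$.
\item[(ii)] For every line bundle $H$ of degree $e$ and every $d$,
Theorem~\ref{thm-K}(i) applies with $L_1=H$, $N=2e^2$ and
$Q=(d+1)(2e\xi_0\xi_1-d\xi_1^2)$. If $d=0$, then also
$$
eK=eI-\langle L,H\rangle+e\psi+
{\sum}'\Big(e\tbinom{d'+1}{2}-d'e'-2e\Big)\Delta_{\bd',\bd''}.
$$
\item[(iii)] If $r\geq1$ and $d''$ denotes the degree on the side not
containing $s_1$, then
$$
K=I-(d+1)s_1^*L-\tbinom{d+1}{2}\psi_1+\psi+
{\sum}'\Big(\tbinom{d''+1}{2}-2\Big)\Delta_{\bd',\bd''}.
$$
\end{enumerate}
Moreover (i) is optimal. For every $d$ and $r$ there is a Kontsevich
space on which the order of $K$, modulo $I$, $\langle L,L\rangle$, the
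$\psi_i$ and the boundary divisors, is $|d|$ if $d$ is odd, $2|d|$ if
$d$ is even and nonzero, and infinite if $d=0$.
\end{cor}

\begin{proof}
For (i), take $N=2d$ and $Q=(d+1)\xi_0^2$, or half of these. In (ii),
condition \eqref{eq-cond} is immediate; for $d=0$ take $N=e$ and
$Q=\xi_0\xi_1$. For (iii), take $L_1=\OO(s_1)$, $N=1$ and
$Q=(d+1)\xi_0\xi_1-\binom{d+1}{2}\xi_1^2$.

For the last claim, use the family in the proof of
Theorem~\ref{thm-K}(ii) with $m_0=1$ and $c=d-1$. There $K$ has degree
$-(d+1)$, $\langle L,L\rangle$ has degree $2d$, and the other classes
have degree $0$. So if $NK$ lies in the subgroup, then $N(d+1)$ is a
multiple of $2d$. With (i), this determines the order.
\end{proof}

\noindent
Part (i) and Lemma~\ref{lem-rel}(iv) give the three formulas of
\cite[Prop. 7.2]{dJS}, with denominators cleared, in $\Pic(M)$.

\section{Sums over chains}\label{sec-chain}

\noindent
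Let $\pi:C\to S$ be a transverse family of any genus over a smooth
quasi-projective variety. Assume it is stable for $H$, and single out a
marking $x$. The aim of this section is a closed formula for the powers
of $\psi_x$.

\begin{defn}\label{defn-init}
An \emph{initial relation} is an identity $\psi_x=u+\Delta(\rho)$. Here
$u$ is a $\QQ$-divisor class, and $\rho$ is a locally constant
$\QQ$-valued function on the scheme of nodes, supported on separating
nodes whose near side has genus $0$. In genus $0$ the \emph{standard}
initial relation is given by Lemma~\ref{lem-rel}(i),(ii):
$$
\begin{array}{lll}
u=(\kappa-2eH_x)/e^2,&\rho(y)=e_y^2/e^2,&\text{if }e>0,\\[2pt]
u=0,&\rho(y)=b_y(b_y-1)/\big(b(b-1)\big),&\text{if }e=0.
\end{array}
$$
In the second case $b\geq2$ by stability.
\end{defn}

\begin{notat}\label{notat-chain}
For $m\geq1$, a \emph{chain} of length $m$ is a sequence
$y_1,\dots,y_m$ of distinct nodes of a fiber such that
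$\rho(y_m)\neq0$ and $y_i$ separates $x$ from $y_{i+1}$ for each $i<m$.
Denote the scheme of chains by $\nu_m:Z_m\to S$. On $Z_m$, put
$$
a_i=a(y_i),\qquad v_i=\frac{H_{y_i}-H_x}{a_i},\qquad
w=\rho(y_m)\prod_{i=1}^{m-1}\Big(1-\frac{a_i}{a_{i+1}}\Big).
$$
Each $a_i$ is positive, for otherwise
$\omega_\pi(\Sigma)\otimes H^{\otimes3}$ would have degree $0$ on the
near side of $y_i$. For $m=0$, put $Z_0=S$ and $w=1$.

Let $h_j$ be the complete homogeneous symmetric polynomial of degree
$j$, with $h_j=0$ for $j<0$. For a power series
$\phi(t)=\sum\phi_jt^j$ with coefficients in $A^*(S)_\QQ$, its divided
differences are
$\phi[t_0,\dots,t_m]=\sum_j\phi_jh_{j-m}(t_0,\dots,t_m)$. Define
$$
\cS_x\phi=\sum_{m\geq0}\nu_{m*}\big(w\cdot\phi[u,v_1,\dots,v_m]\big).
$$
\end{notat}

\begin{prop}\label{prop-chain}
For every $\phi$, $\phi(\psi_x)=\cS_x\phi$. More precisely, let $\mu$
be a common multiple of all $a_i$ such that $\mu$ times the initial
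relation has integer coefficients and holds in $\Pic(S)$. Then, in the
integral Chow ring,
$$
(\mu\psi_x)^j=\sum_{m\geq0}\nu_{m*}
\big(\mu^mw\cdot h_{j-m}(\mu u,\mu v_1,\dots,\mu v_m)\big).
$$
\end{prop}

\begin{proof}
For any list of variables $\mathbf t$, possibly empty,
\begin{equation}\label{eq-h}
h_j(\mathbf t,\psi)=h_j(\mathbf t,v)+(\psi-v)\,h_{j-1}(\mathbf t,v,\psi).
\end{equation}
For $m\geq1$, define
$R_m=\nu_{m*}\big(w\cdot h_{j-m}(u,v_2,\dots,v_m,\psi_x)\big)$. The
initial relation, \eqref{eq-h} and the projection formula give
$\psi_x^j=u^j+R_1$.

Over $Z_m$, the near side of $y_1$ is a transverse family of genus $0$
with markings $x$ and $y_1$, and with the same class $\psi_x$. Its
nodes $y_0$ separating $x$ from $y_1$ are parametrized by $Z_{m+1}$,
through the map $\nu:Z_{m+1}\to Z_m$ that forgets the first node of a
chain. By Lemma~\ref{lem-rel}(iii) for this family,
$$
\psi_x=v_1+\nu_*\Big(1-\frac{a(y_0)}{a_1}\Big).
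$$
The function in parentheses times $\nu^*w$ is the weight $w$ on
$Z_{m+1}$. So \eqref{eq-h} gives
$$
R_m=\nu_{m*}\big(w\cdot h_{j-m}(u,v_1,\dots,v_m)\big)+R_{m+1}.
$$
Since $R_{j+1}=0$, this proves the formula.

Every divisor class relation used here holds integrally after
multiplication by $\mu$. The same argument with $\psi_x$, $u$, $v_i$
and each of the $m$ factors of $w$ multiplied by $\mu$ involves no
division, and it proves the second statement.
\end{proof}

\section{The virtual Chern character}

\noindent
Let $\gamma$ stand for $\ch(F)$, restricted to the point of the curve
in question, and put $\tau(t)=t/(\exp(t)-1)$. Define
\begin{align*}
\Phi(t)&=\big(\gamma-\exp(-t)\big)\tau(t),\qquad
\Theta(t)=(\gamma-1)\frac{1-\tau(t)}{t},\\
\Xi(t',t'')&=\frac{\gamma-\Theta(t')-\Theta(t'')-\exp(-t'-t'')}{t'+t''}.
\end{align*}
The last is a power series because $\Theta(t)+\Theta(-t)=\gamma-1$.
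Denote by $\widetilde\nu:\widetilde Z\to M$ the stack of nodes with
ordered branches $y',y''$, and by $\psi',\psi''$ the cotangent classes
of the branches. Put
$$
D_m=\prod_{p\text{ prime}}p^{\lfloor m/(p-1)\rfloor},\qquad
\sigma_\ell=\ell!\,\ch_\ell.
$$
The class $\sigma_\ell$ is an integer polynomial in the Chern classes.
The degree $m$ part of $D_m\cdot\ch\cdot\mathrm{td}$ is also an integer
polynomial. Pappas's theorem, \cite[Thm. 2.2, Cor. 2.3]{Pap}, says the
following in relative dimension $1$. If $\pi:C\to S$ is a projective
morphism of smooth quasi-projective varieties in characteristic $0$ and
$G\in K_0(C)$, then in $A^\ell(S)$,
\begin{equation}\label{eq-Pap}
\frac{D_{\ell+1}}{\ell!}\,\sigma_\ell(R\pi_*G)=
\pi_*\Big(D_{\ell+1}\big[\ch(G)\,\mathrm{td}(T_C-\pi^*T_S)\big]_{\ell+1}\Big).
\end{equation}

\begin{lem}\label{lem-RR}
Let $\pi:C\to S$ be a projective transverse family of any genus over a
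smooth quasi-projective variety in characteristic $0$. Let $F$ be a
vector bundle on $C$, and put $G=[F]-[T_\pi(-\Sigma)]$ and
$\psi_x=c_1(\omega_\pi(\Sigma))$. Then
$$
\ch(R\pi_*G)=\pi_*\Phi(\psi_x)+\sum_i\Theta(\psi_i)
+\tfrac12\widetilde\nu_*\Xi(\psi',\psi'').
$$
The parts of $\Phi$, $\Theta$, $\Xi$ of degrees $\ell+1$, $\ell$,
$\ell-1$ become integer polynomials on multiplication by $D_{\ell+1}$.
The codimension $\ell$ part of the identity holds in $A^\ell(S)$ after
multiplication by $2D_{\ell+1}$.
\end{lem}

\begin{proof}
Let $\iota:Z\to C$ be the nodal locus, with normal bundle $\mathcal N$
of rank $2$. Dualizing
$[\Omega_\pi]=[\omega_\pi]-[\omega_\pi|_Z]$ gives
$$
[T_C-\pi^*T_S]=[T_\pi]=[\omega_\pi^{-1}]-
\iota_*[\omega_\pi^{-1}\otimes\det\mathcal N].
$$
Let $R$ be the integer polynomial under $\pi_*$ in \eqref{eq-Pap}. Let
$R_0$ be its value when $T_\pi$ is replaced by $\omega_\pi^{-1}$, both
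in $G$ and in the Todd class.

Riemann--Roch without denominators, \cite[\S15.3]{Fu}, gives
$c(\iota_*V)=1+\iota_*P$. Here $P$ is the universal integral series in
the Chern classes of $V$ and $\mathcal N$ for which
$1+c_2(\mathcal N)P=c(V\otimes\lambda_{-1}\mathcal N^\vee)$ formally.
Also $\iota_*\alpha\cdot\iota_*\alpha'
=\iota_*(c_2(\mathcal N)\alpha\alpha')$. Therefore $R=R_0+\iota_*R_1$,
where $R_1$ is the integer polynomial obtained by formally restricting
$R-R_0$ to $Z$ and dividing by $c_2(\mathcal N)$.

On the \'etale double cover $\widetilde Z\to Z$, the bundle
$\omega_\pi$ is trivial and $\mathcal N$ has Chern roots $-t',-t''$,
where $t'=\psi'$ and $t''=\psi''$. The class of $T_\pi$ becomes
$\mathcal N-\det\mathcal N$. So $R-R_0$ becomes $D_{\ell+1}$ times the
degree $\ell+1$ part of
$$
\Big(\gamma-1+\big(1-\exp(-t')\big)\big(1-\exp(-t'')\big)\Big)
\frac{\tau(t')\tau(t'')}{\tau(t'+t'')}-(\gamma-1).
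$$
This equals $t't''\,\Xi(t',t'')$, by the identity
$$
\frac{\tau(t')\tau(t'')}{\tau(t'+t'')}=\frac{t't''}{t'+t''}
\Big(1+\frac{1}{\exp(t')-1}+\frac{1}{\exp(t'')-1}\Big).
$$
Thus $2\pi_*\iota_*R_1=\widetilde\nu_*(D_{\ell+1}\Xi_{\ell-1})$.

Finally, $R_0=R_0(\psi_x,\omega_\pi)$, where $R_0(t,t_1)$ is
$D_{\ell+1}$ times the degree $\ell+1$ part of
$(\gamma-\exp(-t))\tau(t_1)$. We have
$\omega_\pi=\psi_x-\sum[s_i]$, $\psi_x[s_i]=0$, and $[s_i][s_j]=0$ for
$i\neq j$. Hence
$$
R_0=R_0(\psi_x,\psi_x)+\sum_i\big(R_0(0,-[s_i])-R_0(0,0)\big).
$$
The first term is $D_{\ell+1}\Phi_{\ell+1}(\psi_x)$. Since
$s_i^*[s_i]=-\psi_i$, the $i^{\text{th}}$ summand pushes forward to
$D_{\ell+1}\Theta_\ell(\psi_i)$, and this polynomial has integer
coefficients because $R_0$ does.
\end{proof}

\noindent
Let $C^+\to C$ be Knudsen's stabilization of $C\times_MC$ along the
diagonal, \cite{Kn}. It is a family with one more marking $x$, whose
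cotangent class is $\omega_\pi(\Sigma)$. It is stable for the pullback
of $H$, and its class $\kappa$ is pulled back from $M$. It is
transverse if $C$ is. Indeed, over a node $\eta'\eta''=t$ the two new
nodes have smoothing parameters $\eta'$ and $\eta''$, and over $s_i$
the new node has as its parameter a local equation of $s_i$.

\medskip\noindent
In the theorem, $\cS_x$ refers to $C^+\to C$, and $\cS_{s_i}$ refers to
$C\to M$. The operators $\cS_{y'}$ and $\cS_{y''}$ refer to the two
sides of the node over $\widetilde Z$, and act on $t'$ and $t''$
respectively. All are formed with the standard initial relation of the
family concerned.

\begin{theorem}\label{thm-ch}
Let $M$ be an Artin stack of finite type over a field $k$. Let
$\pi:C\to M$ be a family of genus $0$ with $r$ markings, stable for a
line bundle $H$ of degree $e$, and let $f:C\to X$ be a map to a smooth
algebraic space over $k$. For instance, $M$ may be any Kontsevich space
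$\Mb_{0,r}(X,\beta)$. Then
\begin{equation}\label{eq-main}
\ch(\Tv)=\pi_*\cS_x\Phi+\sum_{i=1}^r\cS_{s_i}\Theta
+\tfrac12\,\widetilde\nu_*\cS_{y'}\cS_{y''}\Xi.
\end{equation}
Put $\mu=\mathrm{lcm}(1,\dots,e+r)^2$ and
$N_\ell=2D_{\ell+1}\mu^{\ell+1}$. When the codimension $\ell$ part of
\eqref{eq-main} is multiplied by $N_\ell$, every polynomial in it has
integer coefficients, and the resulting identity holds in $A^\ell(M)$.
\end{theorem}

\begin{proof}
Both sides are pulled back from a stack $\mathfrak U_k$ as in
Lemma~\ref{lem-univ}, so it suffices to prove the identity on $S_k$.
Each term is the proper pushforward, from a scheme smooth over $\ZZ$,
of a polynomial in Chern classes of vector bundles defined over $\ZZ$.
Specialization from $\QQ$ to $\mathbb F_p$ commutes with these
operations, \cite[\S20.3]{Fu}, and so does extension of the field.
Hence we may assume $k=\QQ$.

Apply Lemma~\ref{lem-RR} to \eqref{eq-T}. Then apply
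Proposition~\ref{prop-chain} to $\psi_x$ over $C$, to each $\psi_i$ over
$S$, and to $\psi'$ over $\widetilde Z$. Over each resulting scheme of
chains on the first side of the node, the second side is still
transverse. So the proposition applies to $\psi''$ there. This gives
\eqref{eq-main}.

In each application, the degree of the family is at most $e$ and there
are at most $r$ markings besides the distinguished one. So $\mu$ is
divisible by every $a_i$ and by the denominator of the initial
relation. Each monomial in Lemma~\ref{lem-RR} has degree at most
$\ell+1$ in the cotangent classes. Therefore the integral statements
of that lemma and of Proposition~\ref{prop-chain} give the last claim.
\end{proof}

\begin{defn}
A class is \emph{primary} if it is the pushforward from a boundary
stratum, possibly $M$ itself, of a product of classes $\pi_{v*}\alpha$
and $z^*\alpha$. Here $\pi_v$ is the projection from one of the pieces
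into which the nodes of the stratum cut the curve, $z$ is one of these
nodes or a marking, and $\alpha$ is a monomial in $H$ and the Chern
classes of $F$.
\end{defn}

\begin{rmk}
Every term of \eqref{eq-main} is a combination of primary classes on
strata whose dual graph is a chain. For the last two terms this follows
from the definitions and Lemma~\ref{lem-I}. For the first, the scheme
of chains of length $m\geq1$ for $C^+\to C$ has two kinds of component.
One is the first piece of the curve over a stratum of chains of length
$m$, and $\pi_*$ integrates over that piece. The other is the locus
$x=s_i$ over a stratum of chains of length $m-1$.

For $r=0$, over the locus of smooth curves, the formula is just
$$
\ch(\Tv)=\pi_*\Big(\big(f^*\ch(T_X)-\exp(-u)\big)\frac{u}{\exp(u)-1}\Big),
\qquad u=\frac{\pi^*\pi_*H^2}{e^2}-\frac{2H}{e}.
$$
If $X$ is Fano one may take $H=L$. Then \eqref{eq-main} involves only
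the Chern classes of $X$, as the formula of \cite{dJS} does.
\end{rmk}

\begin{ex}
Consider $\ch_2$ on $\Mb_{0,0}(\PP^1,2)$. Here
$\Phi_3=\frac16Ht^2+\frac12t^3$ and $u=-H_x$. The chains of length $1$
form $\PP^1\times\PP^1$, with $w=\frac14$ and $v_1=H_y-H_x$. They
contribute $\frac1{24}-\frac38$. On $\widetilde Z=\PP^1$,
$\Xi_1=\frac16H-\frac12(t'+t'')$ and $u'=u''=-2H$, which contributes
$\frac{13}{12}$. The total is $\frac34$. This agrees with the fact that
the stack is a $\ZZ/2$-gerbe over $\PP^2$.
\end{ex}

\noindent
For $r=0$, the prime factors of $N_\ell$ larger than $\ell+2$ are the
primes $p$ with $\ell+2<p\leq e$. These are forced on any formula in
primary classes.

\begin{prop}\label{prop-primes}
Let $\ell\geq3$ and let $p$ be a prime with $\ell<p\leq e$. Suppose
$N\sigma_\ell(\Tv)$ is an integral combination of primary classes on
$\Mb_{0,0}(\PP^n,e)$ for every $n$. Then $p$ divides $N$.
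\end{prop}

\begin{proof}
By the Euler sequence, $[F]=(n+1)[H]-[\OO_C]$.

Suppose $p=e$. Take $M=\PP^\ell$, with hyperplane class $t$, and
$C=M\times\PP^1$ with $H=\OO(1,e)$. This gives a family of stable maps
to $\PP^n$ for all large $n$; choose $n+1$ prime to $p$. Since
$\pi_*H^j=jet^{j-1}$, all primary classes of codimension $\ell$ are
divisible by $p$. But $\sigma_\ell(\Tv)=(n+1)(e+1)t^\ell$ is not.

Suppose $p<e$. Take $M=\PP^\ell\times\PP^\ell$, with hyperplane classes
$t',t''$. Let $C'$ be the $\PP^1$-bundle with disjoint sections $y',z'$
whose normal bundles are $\OO(-t'),\OO(t')$. Define $C''$ likewise, and
glue $y'$ to $y''$. Let $H$ be $\OO(pz')$ on $C'$ and $\OO((e-p)z'')$
on $C''$. It is globally generated, so it gives a family of stable maps
to $\PP^n$ for all large $n$. Choose $n+1$ divisible by $p$.

The bundle $H$ is trivial at the node, and for $j\geq1$,
$$
\pi'_*H^j=p^j(t')^{j-1},\qquad \pi''_*H^j=(e-p)^j(t'')^{j-1}.
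$$
The stratum with one node contributes the excess factor $-(t'+t'')$,
and deeper strata do not meet $M$. So, modulo $p$, every primary class
has degree at most $1$ in $t'$.

On the other hand, $-R\pi_*T_\pi$ is the class of deformations minus
infinitesimal automorphisms of the curve, namely
$\OO(-t'-t'')-\OO(t')-\OO(t'')-2\OO$. Thus
$$
\sigma_\ell(\Tv)\equiv(-t'-t'')^\ell-(t')^\ell-(t'')^\ell\pmod p.
$$
The coefficient of $(t')^{\ell-1}t''$ is $\pm\ell$, which is prime to
$p$, and $\ell-1\geq2$. So $p$ divides $N$.
\end{proof}

\section{Positive genus}\label{sec-genus}

\noindent
Lemma~\ref{lem-univ}, Proposition~\ref{prop-chain} and
Lemma~\ref{lem-RR} hold in every genus. Only the initial relations have
to be changed. The ones needed are the usual comparison of descendant
and ancestor classes, cf. \cite{KM}.

\begin{lem}\label{lem-anc}
Consider a transverse family of genus $g\geq1$ with a marking $x$, and
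possibly a second chosen marking $z$. Let $\overline\psi_x$ be the
cotangent class at $x$ pulled back from $\Mb_{g,1}$, resp. $\Mb_{g,2}$,
by forgetting the other markings and stabilizing. Then
$\psi_x=\overline\psi_x+\Delta(\rho)$ in the Picard group. Here
$\rho=1$ at separating nodes whose near side has genus $0$ and does not
contain $z$, and $\rho=0$ at other nodes.
\end{lem}

\begin{proof}
The differential of the stabilization gives a map
$\overline\psi_x\to\psi_x$. It is an isomorphism wherever the component
containing $x$ is not contracted. At a generic point of the boundary
there is one node, and that component is contracted exactly when
$\rho=1$. There the contraction is the blowing down of a smooth divisor
that $x$ meets transversally. So the map vanishes to order $1$.
\end{proof}

\noindent
For a family of positive genus, define $\cS_x$ by the one-pointed
relation of Lemma~\ref{lem-anc}. This defines every term of
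\eqref{eq-main} except the one at nonseparating nodes. There, cutting
gives a family of genus $g-1$ with markings $y',y''$. Use the
two-pointed relation for $x=y'$ and $z=y''$, which is
Lemma~\ref{lem-rel}(iii) if $g=1$ and Lemma~\ref{lem-anc} if $g\geq2$.
The far side of the last node $y_m$ of each chain is again a transverse
stable family of genus $g-1$. Apply to it the two-pointed relation for
$x=y''$ and $z=y_m$; if $m=0$, use the whole family and $z=y'$. Denote
the resulting double sum by $\cS_{y'}\cS_{y''}$.

\begin{theorem}\label{thm-genus}
With these definitions, Theorem~\ref{thm-ch} holds in every genus, with
the same integers $N_\ell$. In genus $1$ the formula involves only
primary classes and the Hodge class.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm-ch} applies, with two successive uses of
Proposition~\ref{prop-chain} at nonseparating nodes. The relation of
Lemma~\ref{lem-anc} has no denominator. In Lemma~\ref{lem-rel}(iii) the
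denominator $a$ is positive by stability. It counts, as do the $a_i$,
only the degree of $H$ and original markings, so it is at most $e+r$
and divides $\mu$. In genus $1$, Lemma~\ref{lem-anc} is used only for
$\Mb_{1,1}$, where the cotangent class is the Hodge class.
\end{proof}

\noindent
For $g\geq2$ the class $\overline\psi_x$ cannot be eliminated, already
in codimension $1$.

\begin{prop}
Let $g\geq2$, $n\geq2$ and $e\geq2g$. Over $\mathbb C$, the virtual
canonical bundle of $\Mb_{g,0}(\PP^n,e)$ is not a rational combination
of primary classes and classes pulled back from $\Mb_g$.
\end{prop}

\begin{proof}
Fix a smooth curve $B$ of genus $g$ and a Poincar\'e bundle
$\mathcal L$ on $B\times\Pic^e(B)$, normalized at a point of $B$. Its
direct image $V$ has rank $e+1-g$. If $\theta$ is the theta class, then
in cohomology $c_1(V)=-\theta$ and $c_1(\mathcal L)^2$ pushes forward to
$-2\theta$, \cite[VII.4, VIII.2]{ACGH}.

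The degree $e$ maps $B\to\PP^n$ form an open subset $U$ of the bundle
of lines in $V^{\oplus(n+1)}$. Since $e\geq2g$, vanishing at a given
point imposes $n+1$ conditions, so the complement of $U$ has
codimension at least $n\geq2$. Thus $\theta$ and $\zeta=c_1(\OO(1))$
are independent in $H^2(U,\QQ)$.

On $U$, boundary classes and classes from $\Mb_g$ vanish, and
$H=\mathcal L\otimes\OO(1)$. The remaining primary divisor classes are
multiples of $\pi_*H^2=2(e\zeta-\theta)$. By \eqref{eq-T} and the Euler
sequence, $K=-(n+1)\big((e+1-g)\zeta-\theta\big)$. These classes are
not proportional, because $g\neq1$.
\end{proof}

\end{document}
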